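\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\cinf}{\mathcal{C}^\infty}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{The Kodaira-Spencer problem in dimension at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,J)$ be a compact almost complex manifold of real dimension $2n\ge6$. We prove that, whenever $J$ is not integrable, the numbers $h^{p,q}_{\delbar}$ with $0<q<n$ all vanish for an open and dense set of almost Hermitian metrics. Hence such a number is independent of the metric if and only if either $J$ is integrable or the number is zero for every metric. We obtain the same generic vanishing for $h^{1,1}_{BC}$, inside each conformal class. In particular, the question of Kodaira and Spencer has a negative answer on every compact non-integrable almost K\"ahler or nearly K\"ahler manifold of dimension at least six. Finally, we show that in these dimensions every homotopy class of almost complex structures contains a non-integrable structure for which the answer is positive in all bidegrees.
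\end{abstract}

\maketitle

\section{Introduction}
A Hermitian metric on a compact complex manifold singles out one representative in each Dolbeault class, namely the one in the kernel of
\[
\Delta_{\delbar}=\delbar\delbar^*+\delbar^*\delbar.
\]
The space $\Ha^{p,q}_{\delbar}$ of these harmonic $(p,q)$-forms moves with the metric, but its dimension $h^{p,q}_{\delbar}$ does not. By Schweitzer, \cite{S}, the same is true for the dimension $h^{p,q}_{BC}$ of the kernel $\Ha^{p,q}_{BC}$ of the {\em Bott-Chern Laplacian} of \cite{KS},
\[
\tilde\Delta_{BC}=
\del\delbar\delbar^*\del^*+\delbar^*\del^*\del\delbar+\del^*\delbar\delbar^*\del+\delbar^*\del\del^*\delbar+\del^*\del+\delbar^*\delbar.
\]

On a compact almost Hermitian manifold $(M,J,g,\omega)$ of real dimension $2n$ these numbers are still defined and finite, although $\delbar^2$ need not vanish. Kodaira and Spencer, \cite[Problem 20]{Hi}, asked whether $h^{p,q}_{\delbar}$ is independent of $g$ and, if it is not, for a substitute depending only on $J$. For $q=0$ and $q=n$ there is no dependence on $g$, and the resulting invariants were studied by Chen and Zhang, \cite{CZ}. The question thus concerns the range $0<q<n$.

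Holt and Zhang, \cite{HZ,HZ2}, found almost complex structures on the Kodaira-Thurston $4$-manifold for which $h^{0,1}_{\delbar}$ changes with the metric, and Tardini and Tomassini, \cite{TT}, showed that $h^{1,1}_{\delbar}$ can change on $4$-manifolds as well. Taking products gives examples in higher dimension. On the other hand, some harmonic forms survive in dimension four for all $J$ and $g$. Piovani and Tomassini, \cite{PT}, proved that $h^{1,1}_{BC}$ is $b^-$ or $b^-+1$, and Holt, \cite{Ho}, that the second value is always attained. In higher dimension, Piovani and Tardini, \cite{PTa}, described the primitive decomposition of $\Ha^{1,1}_{BC}$ for almost K\"ahler metrics. A metric free Dolbeault cohomology was introduced by Cirici and Wilson, \cite{CW}, but it is often infinite dimensional, see \cite{CPS}.

These results leave open what happens for an arbitrary non-integrable $J$. When is $h^{p,q}_{\delbar}$ independent of the metric? What is its least value over all metrics, which is the most direct candidate for the substitute requested by Kodaira and Spencer? In this paper we address both questions for $2n\ge6$. Our main result is the following
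\begin{theorem*}[Theorem \ref{thm-main}]
Let $(M,J)$ be a compact almost complex manifold of real dimension $2n\ge6$, with $J$ not integrable. Then the almost Hermitian metrics such that
\[
h^{p,q}_{\delbar}=0\qquad\text{for all }0\le p\le n,\ 0<q<n,
\]
form an open and dense set.
\end{theorem*}
No genericity is required of $J$: it is enough that its Nijenhuis tensor is non-zero at one point. We deduce
\begin{theorem*}[Corollary \ref{cor-ks}]
Let $(M,J)$ be a compact almost complex manifold of real dimension $2n\ge6$, and let $0<q<n$. Then $h^{p,q}_{\delbar}$ is independent of the metric if and only if $J$ is integrable or $h^{p,q}_{\delbar}=0$ for every metric.
\end{theorem*}

In bidegree $(1,1)$, conformal changes suffice to remove all Dolbeault and Bott-Chern harmonic forms, see Theorem \ref{thm-11}. So the formula $h^{1,1}_{BC}=b^-+1$ has no counterpart in higher dimension. We also get a negative answer to the question of Kodaira and Spencer for every non-integrable almost K\"ahler or nearly K\"ahler structure, for instance for the standard one on $S^6$.
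\begin{theorem*}[Corollary \ref{cor-qk}]
Let $(M,J,g,\omega)$ be a compact almost Hermitian manifold of real dimension $2n\ge6$, with $\delbar\omega=0$. Then $J$ is integrable if and only if $h^{1,1}_{\delbar}$ is constant on the conformal class of $g$. The same holds for $h^{1,1}_{BC}$.
\end{theorem*}

One might then expect that only complex structures have all their Hodge numbers independent of the metric. This is false on every manifold under consideration.
\begin{theorem*}[Theorem \ref{thm-example}]
On a compact manifold of real dimension $2n\ge6$, every almost complex structure is homotopic to a non-integrable one for which all the numbers $h^{p,q}_{\delbar}$ are independent of the metric.
\end{theorem*}
Thus both behaviours occur among non-integrable structures. We do not determine which of them holds for a $\cinf$-generic $J$.

We use the fact, by which Piovani and Tomassini also prove the ellipticity of $\tilde\Delta_{BC}$, that the principal symbols of the Laplacians do not see the Nijenhuis tensor. It follows that, to leading order, a harmonic form responds to a change of metric exactly as it would on a complex manifold. But the response must also lie in the kernel of $\delbar^2$, a first order operator whose symbol is the Nijenhuis tensor. For $n\ge3$ these two requirements are incompatible. From \cite{PT} we take the reduction of Bott-Chern harmonicity in bidegree $(1,1)$ to a scalar elliptic equation for the trace, which here yields unique continuation. Reducing a kernel by a first order variation of the metric is a classical method, see \cite{U,Ma}. The accumulation of small perturbations at a point, used for Theorem \ref{thm-example}, is modelled on an idea of Nirenberg, \cite{Ni}.

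Section \ref{preliminaries} fixes the notation and states the analytic facts we need. In section \ref{sec-var}, we find a pointwise condition on harmonic forms which persist under a change of metric. In section \ref{sec-dolb}, we solve this condition and prove Theorem \ref{thm-main}. Section \ref{sec-11} deals with $(1,1)$-forms in a conformal class, and section \ref{sec-example} contains the construction for Theorem \ref{thm-example}.

\section{Preliminaries}\label{preliminaries}
All manifolds are connected and have no boundary, and all forms are smooth and complex valued. By a metric on an almost complex manifold $(M,J)$ we always mean an almost Hermitian one. Sets of metrics carry the $\cinf$ topology, unless otherwise stated.

Let $A^{p,q}$ be the space of sections of $\Lambda^{p,q}M$. We write $d=\mu+\del+\delbar+\mubar$, where the four summands are derivations of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. The operators $\mu$ and $\mubar$ are linear over functions, and by \cite{NN} $J$ is integrable if and only if $\mubar:\Lambda^{1,0}M\to\Lambda^{0,2}M$ vanishes. From $d^2=0$ we get
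\begin{equation}\label{eq-d2}
\delbar^2=-\mubar\del-\del\mubar,\qquad \del^2=-\mu\delbar-\delbar\mu,
\end{equation}
and $\del\delbar+\delbar\del=0$ on functions. In particular $\delbar^2$ has order at most one. Every real covector can be written as $\xi=a+\bar a$ with $a\in\Lambda^{1,0}_xM$. Since $\delbar^2(u\alpha)-u\delbar^2\alpha=-\mubar(\del u)\wedge\alpha$ for a function $u$, the first order symbols are
\begin{equation}\label{eq-symbols}
\sigma(\del)=i\,a\wedge\cdot\,,\qquad\sigma(\delbar)=i\,\bar a\wedge\cdot\,,\qquad\sigma(\delbar^2)=-i\,\mubar(a)\wedge\cdot\,.
\end{equation}

Fix a metric $g$, with fundamental form $\omega$, Hermitian product $\langle\cdot,\cdot\rangle$ on forms, and $\C$-linear Hodge operator $*$. The principal symbol of $\Delta_{\delbar}$ is $|a|^2\id$, and $\tilde\Delta_{BC}$ is elliptic by \cite{PT}. If $M$ is compact, integration by parts gives
\begin{align*}
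\Ha^{p,q}_{\delbar}&=\{\alpha\in A^{p,q}\,:\,\delbar\alpha=0,\ \del{*\alpha}=0\},\\
\Ha^{p,q}_{BC}&=\{\alpha\in A^{p,q}\,:\,\del\alpha=0,\ \delbar\alpha=0,\ \del\delbar{*\alpha}=0\},
\end{align*}
and the map $\alpha\mapsto *\overline{\alpha}$ yields the Serre duality
\begin{equation}\label{eq-serre}
h^{p,q}_{\delbar}=h^{n-p,n-q}_{\delbar}.
\end{equation}

We denote by $\iota_{\bar a}$ the adjoint of $\bar a\wedge\cdot$; it depends $\C$-linearly on $a$. Given a coframe $\theta^1,\dots,\theta^n$ of type $(1,0)$, we let $\iota_j$ and $\bar\iota_j$ be the contractions with the vectors dual to $\theta^j$ and $\bar\theta^j$. For a unitary coframe, $\bar\iota_j=\iota_{\bar\theta^j}$. By {\em polarization} we mean the fact that a polynomial in $(a,\bar b)$ which vanishes for $a=b$ vanishes identically.

A section is {\em flat} at a point if it vanishes there together with all its derivatives. We will use the following form of Aronszajn's theorem, see \cite{Ar} and \cite{Ka}.
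\begin{theorem}\label{thm-ucp}
Let $L$ be a second order linear differential operator with smooth coefficients, acting on a vector bundle over a connected Riemannian manifold, whose principal symbol is a non-zero constant multiple of $|\xi|^2\id$. If $Lu=0$ and $u$ is flat at some point, then $u=0$.
\end{theorem}

We also need some standard facts on classical pseudodifferential operators on a compact manifold, see \cite[Chapter I]{Sh}. Principal symbols are multiplicative, and operators of order zero are bounded on $L^2$. The Green operator of a self-adjoint elliptic differential operator $\Box$ is pseudodifferential, with principal symbol $\sigma(\Box)^{-1}$. Finally, if $T$ has order one, $s$ is a section, and $\varphi$ is a real function with $d\varphi\ne0$ on the support of $s$, then
\begin{equation}\label{eq-osc}
\lim_{\tau\to+\infty}\tau^{-1}e^{-i\tau\varphi}\,T(e^{i\tau\varphi}s)=\sigma(T)(d\varphi)\,s.
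\end{equation}

\section{Variations of harmonic forms}\label{sec-var}
Let $(M,J,g,\omega)$ be a compact almost Hermitian manifold and fix a bidegree $(p,q)$. To treat the two Laplacians together, we set
\begin{align*}
&P=\delbar,&&R=\delbar:A^{p,q-1}\to A^{p,q},&&\Box=\Delta_{\delbar}&&\text{(Dolbeault case)},\\
&P=(\del,\delbar),&&R=\del\delbar:A^{p-1,q-1}\to A^{p,q},&&\Box=\tilde\Delta_{BC}&&\text{(Bott-Chern case)}.
\end{align*}
In both cases $P$ and $R$ do not depend on the metric, and the space of harmonic $(p,q)$-forms is $\Ha(g)=\ker P\cap\ker R^*$. By inspection,
\begin{equation}\label{eq-box}
\Box=RR^*+QP,
\end{equation}
where $Q$ is a differential operator whose order is one less than that of $\Box$. Let $\mathsf{p}$ be the orthogonal projection onto $\Ha(g)$ and let $G$ be the Green operator, so that $G\Box=\id-\mathsf{p}$. Define
\[
\Pi=GRR^*.
\]
This is a pseudodifferential operator of order zero. Its principal symbol at $\xi\ne0$ is the orthogonal projection $\pi_\xi$ onto the image of $\sigma(R)(\xi)$. Indeed, $\sigma(\Pi)$ vanishes on $\ker\sigma(R)^*$. Moreover $\sigma(P)\sigma(R)=0$ by \eqref{eq-symbols}, so \eqref{eq-box} gives $\sigma(\Box)\sigma(R)=\sigma(R)\sigma(R)^*\sigma(R)$, that is, $\sigma(\Pi)\sigma(R)=\sigma(R)$.

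If $g'$ is another metric, the two $L^2$ products on $A^{p,q}$ are related by $(\alpha,\beta)_{g'}=(S\alpha,\beta)_g$, for a smooth endomorphism $S$ of $\Lambda^{p,q}M$.

\begin{lemma}\label{lem-usc}
Every $\alpha'\in\Ha(g')$ satisfies
\begin{equation}\label{eq-proj}
\alpha'+\Pi(S-\id)\alpha'=\mathsf{p}\alpha'.
\end{equation}
If $g'$ is sufficiently $\mathcal{C}^0$-close to $g$, then $\mathsf{p}:\Ha(g')\to\Ha(g)$ is injective, and so $\dim\Ha(g')\le\dim\Ha(g)$.
\end{lemma}
\begin{proof}
We have $P\alpha'=0$. Since $\alpha'$ is $g'$-orthogonal to the image of $R$, we also have $R^*S\alpha'=0$. Hence
\[
\alpha'-\mathsf{p}\alpha'=G\Box\alpha'=GRR^*\alpha'=\Pi(\id-S)\alpha'.
\]
For $g'$ close to $g$ the operator $\Pi(S-\id)$ has norm less than $1$ on $L^2$, so the left hand side of \eqref{eq-proj} vanishes only for $\alpha'=0$.
\end{proof}

Let $H$ be a smooth Hermitian endomorphism of $\Lambda^{1,0}M$. Denote by $g_H$ the metric which induces the product $\langle e^{-H}\cdot,\cdot\rangle$ on $\Lambda^{1,0}M$. Its volume form is $e^{\tr H}$ times that of $g$. If $H\theta^k=\sum_jH_{jk}\theta^j$ in a unitary coframe, the endomorphism associated to $g_H$ is therefore $S=e^{\rho(H)}$, where
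\begin{equation}\label{eq-rho}
\rho(H)=\sum_{j,k}H_{jk}\rho_{jk},\qquad
\rho_{jk}\alpha=\delta_{jk}\alpha-\theta^j\wedge\iota_k\alpha-\bar\theta^k\wedge\bar\iota_j\alpha.
\end{equation}
The three terms come from the volume form, from $\Lambda^{1,0}M$ and from $\Lambda^{0,1}M$, respectively. Note that $g_{u\id}=e^ug$ and $\rho(\id)=(n-p-q)\id$.

\begin{proposition}\label{prop-symbol}
Let $U\subset M$ be open and let $H$ be as above. Assume that, for every real $u\in\cinf_c(U)$, we have $\dim\Ha(g_{tuH})=\dim\Ha(g)$ for $|t|$ small. Then every $\alpha\in\Ha(g)$ satisfies
\begin{equation}\label{eq-key}
\mubar(a)\wedge\pi_{a+\bar a}\big(\rho(H)\alpha\big)=0\qquad\forall x\in U,\ \forall a\in\Lambda^{1,0}_xM\setminus\{0\}.
\end{equation}
In the Dolbeault case, if $q\le n-2$, it follows that
\begin{equation}\label{eq-key-d}
\mubar(a)\wedge\iota_{\bar a}\big(\rho(H)\alpha\big)=0\qquad\forall x\in U,\ \forall a\in\Lambda^{1,0}_xM.
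\end{equation}
\end{proposition}
\begin{proof}
Fix $u$. By Lemma \ref{lem-usc} and the assumption, $\mathsf{p}:\Ha(g_{tuH})\to\Ha(g)$ is bijective for $|t|$ small. Let $\alpha_t$ be the preimage of $\alpha$. By \eqref{eq-proj},
\[
\alpha_t=\big(\id+\Pi(e^{tu\rho(H)}-\id)\big)^{-1}\alpha,
\]
so that $(\alpha_t-\alpha)/t$ converges in $L^2$ to the smooth form $-\Pi(u\rho(H)\alpha)$. Each difference quotient is $\delbar$-closed, hence so is the limit. Applying $\delbar$ once more, we get
\begin{equation}\label{eq-T}
\delbar^2\Pi\big(u\rho(H)\alpha\big)=0.
\end{equation}
By linearity, this holds for complex valued $u\in\cinf_c(U)$ too. The operator $\delbar^2\Pi$ has order one, with symbol $-i\,\mubar(a)\wedge\pi_\xi$ by \eqref{eq-symbols}. Replacing $u$ by $e^{i\tau\varphi}u$ in \eqref{eq-T}, where $u(x)=1$ and $d\varphi(x)=a+\bar a$, and using \eqref{eq-osc}, we obtain \eqref{eq-key}.

In the Dolbeault case $\pi_{a+\bar a}=|a|^{-2}\,\bar a\wedge\iota_{\bar a}$. By polarization, \eqref{eq-key} gives
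\[
\bar b\wedge\mubar(a)\wedge\iota_{\bar a}\big(\rho(H)\alpha\big)=0\qquad\forall a,b\in\Lambda^{1,0}_xM.
\]
A form of bidegree $(p,q+1)$ with $q+1<n$ whose product with every $\bar b$ vanishes is zero. This proves \eqref{eq-key-d}.
\end{proof}

\section{Dolbeault harmonic forms for generic metrics}\label{sec-dolb}
We now show that \eqref{eq-key-d} forces $\alpha$ to vanish. For this we need a mild condition on the metric at a point $x$:
\begin{equation}\label{eq-nonskew}
\iota_{\bar a}\,\mubar(a)\ne0\qquad\text{for some }a\in\Lambda^{1,0}_xM.
\end{equation}
This condition is open in $x$. It fails, for instance, for nearly K\"ahler metrics, but it can always be arranged by a small perturbation.

\begin{lemma}\label{lem-nonskew}
If $\mubar\ne0$ at $x$, then there exists $H$, supported in any given neighbourhood of $x$, such that $g_{tH}$ satisfies \eqref{eq-nonskew} at $x$ for all small $t\ne0$.
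\end{lemma}
\begin{proof}
Choose $a$ with $\nu=\mubar(a)\ne0$. The contraction $\iota_{\bar a}$ of the metric $g_{tH}$ equals the contraction $\iota_{\bar b}$ of $g$, with $b=e^{-tH}a$. Applied to $\nu$, it gives a real analytic function of $t$, with derivative $-\iota_{\overline{Ha}}\,\nu$ at $t=0$. As $H$ ranges over the Hermitian endomorphisms, the covectors $Ha$ span $\Lambda^{1,0}_xM$ over $\C$. So this derivative is non-zero for some $H$.
\end{proof}

\begin{lemma}\label{lem-algebra}
Let $1\le q\le n-2$, let $\alpha\in\Lambda^{p,q}_xM$, and let $a$ be as in \eqref{eq-nonskew}. If $\mubar(a)\wedge\iota_{\bar a}(\rho(H)\alpha)=0$ for every Hermitian $H$, then $\alpha=0$.
\end{lemma}
\begin{proof}
We first record an elementary fact. Let $\ell\ne0$ be a $(1,0)$-form and let $\Phi$ have bidegree $(r,s)$ with $r\ge1$. Then
\begin{equation}\label{eq-elem}
\ell\wedge\iota_k\Phi=0\quad\forall k\qquad\Longrightarrow\qquad\Phi=0.
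\end{equation}
Indeed, multiplying by $\theta^k$ and summing over $k$ gives $r\,\ell\wedge\Phi=0$, and then $0=\iota_k(\ell\wedge\Phi)=(\iota_k\ell)\Phi$ for all $k$. The conjugate statement holds as well.

Rescale $a$ and choose a unitary coframe with $\theta^1=a$. Set
\[
\nu=\mubar(a),\qquad X_j=\nu\wedge\bar\iota_j\alpha,\qquad Y_j=\nu\wedge\bar\iota_1\bar\iota_j\alpha.
\]
Hermitian matrices span all matrices over $\C$, so $\nu\wedge\bar\iota_1(\rho_{jk}\alpha)=0$ for all $j,k$. By \eqref{eq-rho}, this reads
\begin{equation}\label{eq-jk}
\delta_{jk}X_1-\theta^j\wedge\iota_kX_1-\delta_{1k}X_j+\bar\theta^k\wedge Y_j=0.
\end{equation}

We claim that $X_1=0$. Since $Y_1=0$, the equations with $j=1$ say that $\theta^1\wedge\iota_kX_1=0$ for all $k$. If $p\ge1$, the claim follows from \eqref{eq-elem}. If $p=0$, it follows from the hypothesis with $H=\id$, because $\rho(\id)=(n-q)\id$.

Now \eqref{eq-jk} reduces to
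\[
\bar\theta^k\wedge Y_j=\delta_{1k}X_j.
\]
Taking $k=2,\dots,n$, we see that $Y_j$ is divisible by $\bar\theta^2\wedge\dots\wedge\bar\theta^n$. But $Y_j$ has bidegree $(p,q)$ with $q<n-1$, hence $Y_j=0$. Taking $k=1$, we get $X_j=0$. Therefore
\[
0=\bar\iota_1X_j=(\bar\iota_1\nu)\wedge\bar\iota_j\alpha+Y_j=(\bar\iota_1\nu)\wedge\bar\iota_j\alpha\qquad\forall j.
\]
The $(0,1)$-form $\bar\iota_1\nu$ is non-zero by \eqref{eq-nonskew}, and $q\ge1$. The conjugate of \eqref{eq-elem} gives $\alpha=0$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{thm-main}
Let $(M,J)$ be a compact almost complex manifold of real dimension $2n\ge6$, with $J$ not integrable. Then the metrics such that
\begin{equation}\label{eq-vanish}
h^{p,q}_{\delbar}=0\qquad\text{for all }0\le p\le n,\ 0<q<n,
\end{equation}
form a set which is $\mathcal{C}^0$-open and $\cinf$-dense. Moreover, the perturbation needed to achieve \eqref{eq-vanish} can be supported in any open set $U$ on which $\mubar$ does not vanish identically.
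\end{theorem}
\begin{proof}
Openness follows from Lemma \ref{lem-usc}. To prove density, fix a metric $g_0$ and an open neighbourhood of it. Let $\mathcal{V}$ be the set of metrics in this neighbourhood which agree with $g_0$ outside a compact subset of $U$. Let $\mathcal{V}_0\subset\mathcal{V}$ be the non-empty subset on which the integer
\[
\sum_{p=0}^n\sum_{q=1}^{n-2}h^{p,q}_{\delbar}
\]
is minimal. Near a metric of $\mathcal{V}_0$ no summand can increase, by Lemma \ref{lem-usc}, and the sum cannot decrease within $\mathcal{V}$. Hence $\mathcal{V}_0$ is open in $\mathcal{V}$, and each summand is locally constant on $\mathcal{V}_0$. By Lemma \ref{lem-nonskew}, there is $g\in\mathcal{V}_0$ which satisfies \eqref{eq-nonskew} on a non-empty open set $U'\subset U$.

Let $\alpha\in\Ha^{p,q}_{\delbar}(g)$, with $1\le q\le n-2$. Proposition \ref{prop-symbol} applies to $g$ for every $H$, so \eqref{eq-key-d} holds for every $H$. By Lemma \ref{lem-algebra}, $\alpha$ vanishes on $U'$. Since $\Delta_{\delbar}\alpha=0$, Theorem \ref{thm-ucp} gives $\alpha=0$.

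It remains to consider $q=n-1$. As $n\ge3$, the value $q=1$ has been covered, and we conclude by \eqref{eq-serre}.
\end{proof}

\begin{corollary}\label{cor-ks}
Let $(M,J)$ be a compact almost complex manifold of real dimension $2n\ge6$, and let $0<q<n$.
\begin{enumerate}
\item If $h^{p,q}_{\delbar}>0$ on a non-empty open set of metrics, then $J$ is integrable.
\item The number $h^{p,q}_{\delbar}$ is independent of the metric if and only if $J$ is integrable or $h^{p,q}_{\delbar}=0$ for every metric.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm-main} with the Hodge theorem for complex manifolds.
\end{proof}

\begin{remark}
The minimum of $h^{p,q}_{\delbar}$ over all metrics depends only on $J$ and extends the Hodge numbers of complex manifolds. By Theorem \ref{thm-main}, for $2n\ge6$ and $0<q<n$ this extension is zero on all non-integrable structures.
\end{remark}

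\begin{remark}
A Hodge harmonic form of pure bidegree is Dolbeault harmonic. So, by Corollary \ref{cor-ks}, a single metric with a non-zero Hodge harmonic $(p,q)$-form, $0<q<n$, is enough for a non-integrable $J$ to have $h^{p,q}_{\delbar}$ depending on the metric. This applies to every non-integrable product of two compact almost complex manifolds of positive dimensions, with total dimension at least six. Indeed, the volume form of a factor is Hodge harmonic for a product metric.
\end{remark}

\section{Harmonic $(1,1)$-forms in a conformal class}\label{sec-11}
To treat Bott-Chern harmonic forms we need unique continuation, which does not follow directly from Theorem \ref{thm-ucp} because $\tilde\Delta_{BC}$ has order four. In bidegree $(1,1)$ we derive it from the equation for the trace, whose four-dimensional version is the main step in the proof of the bounds on $h^{1,1}_{BC}$ in \cite{PT}; see also \cite{PTa}.

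\begin{proposition}\label{prop-ucp-bc}
Let $(M,J,g,\omega)$ be a compact almost Hermitian manifold of real dimension $2n\ge4$. If $\alpha\in\Ha^{1,1}_{BC}$ is flat at some point, then $\alpha=0$.
\end{proposition}
\begin{proof}
Write $\alpha=f\omega+\gamma$, with $\gamma$ primitive. The formula for the Hodge operator on primitive forms, \cite[Proposition 1.2.31]{H}, gives
\begin{equation}\label{eq-star}
(n-2)!\,{*\alpha}=\frac{n}{n-1}\,f\omega^{n-1}-\alpha\wedge\omega^{n-2}.
\end{equation}
Set $\Psi=(\alpha,df)$. Note that $f$ is a pointwise linear function of $\alpha$. The same is true for $d\alpha=\mu\alpha+\mubar\alpha$. Differentiating \eqref{eq-star}, we see that $d^*\alpha$ is a pointwise linear function of $\Psi$.

Next, apply $\del\delbar$ to \eqref{eq-star}. Since $\del\alpha=\delbar\alpha=0$ and $\del\delbar{*\alpha}=0$, we find
\[
\frac{n}{n-1}\,\del\delbar(f\omega^{n-1})=\alpha\wedge\del\delbar\omega^{n-2}.
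\]
Up to terms of order at most one in $f$, the left hand side is a non-zero constant multiple of $(d^*df)\,\omega^n$. So $d^*df$ is a pointwise linear function of $\Psi$ too.

Regarding $\Psi$ as a section of two copies of the exterior algebra, we have shown that $(d+d^*)\Psi=B\Psi$ for a smooth bundle endomorphism $B$. Hence
\[
(dd^*+d^*d)\Psi-(d+d^*)(B\Psi)=0.
\]
If $\alpha$ is flat at a point, so is $\Psi$, and Theorem \ref{thm-ucp} gives $\Psi=0$.
\end{proof}

\begin{theorem}\label{thm-11}
Let $(M,J)$ be a compact almost complex manifold of real dimension $2n\ge6$, with $J$ not integrable. In every conformal class of metrics, those satisfying
\[
h^{1,1}_{\delbar}=h^{1,1}_{BC}=0
\]
form an open and dense subset.
\end{theorem}
\begin{proof}
Openness follows again from Lemma \ref{lem-usc}. In a given non-empty open subset of the conformal class, choose $g$ minimizing $h^{1,1}_{\delbar}+h^{1,1}_{BC}$. As in the proof of Theorem \ref{thm-main}, both numbers are constant near $g$ within the class. So Proposition \ref{prop-symbol} applies with $H=\id$, and $\rho(\id)=(n-2)\id$ is invertible. Fix a point $x$ at which $\mubar\ne0$.

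If $\alpha\in\Ha^{1,1}_{\delbar}$, then \eqref{eq-key-d} gives $\mubar(a)\wedge\iota_{\bar a}\alpha=0$. As $\iota_{\bar a}\alpha$ has bidegree $(1,0)$ and $\mubar(a)$ has bidegree $(0,2)$, one of the two factors vanishes. Thus $\iota_{\bar a}\alpha=0$ for a dense set of $a$, and $\alpha(x)=0$.

If $\alpha\in\Ha^{1,1}_{BC}$, then $\pi_{a+\bar a}$ is the projection onto the line spanned by $a\wedge\bar a$, and \eqref{eq-key} gives
\[
\langle\alpha,a\wedge\bar a\rangle\ \mubar(a)\wedge a\wedge\bar a=0\qquad\forall a\in\Lambda^{1,0}_xM.
\]
Since $n\ge3$, we have $\mubar(a)\wedge a\wedge\bar b\ne0$ for suitable $a,b$. By polarization, the polynomial $\mubar(a)\wedge a\wedge\bar a$ is not identically zero. Therefore $\langle\alpha,a\wedge\bar a\rangle=0$ for all $a$, and polarizing once more we get $\alpha(x)=0$.

In both cases $\alpha$ vanishes on the non-empty open set $\{\mubar\ne0\}$. By Theorem \ref{thm-ucp} and Proposition \ref{prop-ucp-bc}, respectively, $\alpha=0$.
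\end{proof}

\begin{remark}
Theorems \ref{thm-main} and \ref{thm-11} fail for $2n=4$. There, every anti-self-dual Hodge harmonic form belongs to $\Ha^{1,1}_{\delbar}\cap\Ha^{1,1}_{BC}$, for all $J$ and $g$. Correspondingly, $\mubar(a)\wedge\bar a$ is zero for reasons of degree, and \eqref{eq-key} imposes no condition.
\end{remark}

Recall that $g$ is {\em quasi-K\"ahler} if $\delbar\omega=0$. Almost K\"ahler and nearly K\"ahler metrics are quasi-K\"ahler.

\begin{corollary}\label{cor-qk}
Let $(M,J,g,\omega)$ be a compact quasi-K\"ahler manifold of real dimension $2n\ge6$. The following are equivalent:
\begin{enumerate}
\item $J$ is integrable;
\item all the numbers $h^{p,q}_{\delbar}$ and $h^{p,q}_{BC}$ are independent of the metric;
\item $h^{1,1}_{\delbar}$ is constant on the conformal class of $g$;
\item $h^{1,1}_{BC}$ is constant on the conformal class of $g$.
\end{enumerate}
\end{corollary}
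\begin{proof}
Hodge theory gives $(1)\Rightarrow(2)$, and (2) implies (3) and (4). Since $\omega$ is real, $\del\omega=\delbar\omega=0$, and the same holds for $*\omega=\omega^{n-1}/(n-1)!$. Hence $\omega\in\Ha^{1,1}_{\delbar}\cap\Ha^{1,1}_{BC}$. If $J$ is not integrable, Theorem \ref{thm-11} shows that both (3) and (4) fail.
\end{proof}

\section{Non-integrable structures with metric independent Hodge numbers}\label{sec-example}
In this section we construct $J$ so that $\delbar$-closed forms of low antiholomorphic degree are flat at a prescribed point. No metric enters the construction.

Near the origin of $\C^n$, $n\ge3$, a small matrix valued function $\phi$ defines an almost complex structure $J_\phi$, with $(1,0)$-coframe
\[
\theta^k=dz^k+\sum_j\phi^k_j\,d\bar z^j.
\]
We write $\alpha=\sum\alpha_{IK}\,\theta^I\wedge\bar\theta^K$, with increasing multi-indices $I,K$. The next two lemmas provide local models, each of which forces some coefficients of every $\delbar$-closed form to vanish at the origin. In both, $\epsilon$ is any non-zero real number.

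\begin{lemma}\label{lem-model1}
Let $J$ be defined near $0$ by
\[
\theta^k=dz^k+\epsilon z^k\bar z^1d\bar z^2,\qquad k=1,\dots,n.
\]
If $\alpha\in A^{p,q}$, $p\ge1$, and $\delbar\alpha=0$, then $\alpha_{IK}(0)=0$ whenever $1,2\notin K$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the $(0,2)$-part of $d\bar z^1\wedge d\bar z^2$, so that $\Theta(0)=\bar\theta^1\wedge\bar\theta^2$. The form $dz^k\wedge d\bar z^2=\theta^k\wedge d\bar z^2$ has no $(0,2)$-part. Hence $\mubar\theta^k=\epsilon z^k\Theta$, and
\[
\mubar\alpha=\epsilon\,\Theta\wedge\sum_kz^k\iota_k\alpha.
\]
Since $\mubar$ vanishes at the origin, \eqref{eq-d2} gives there
\[
0=\del\mubar\alpha=\epsilon\,\Theta\wedge\sum_k\theta^k\wedge\iota_k\alpha=p\,\epsilon\,\bar\theta^1\wedge\bar\theta^2\wedge\alpha.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-model2}
Let $J$ be defined near $0$ by
\[
\theta^1=dz^1+\epsilon(\bar z^1)^3d\bar z^2,\qquad
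\theta^2=dz^2+\epsilon(\bar z^2)^3d\bar z^1,\qquad
\theta^3=dz^3+\epsilon z^3\bar z^1d\bar z^2,
\]
and $\theta^k=dz^k$ for $k>3$. If $\alpha=\sum\alpha_K\bar\theta^K\in A^{0,q}$ and $\delbar\alpha=0$, then $\alpha_K(0)=0$ whenever $3\in K$ and $1,2\notin K$.
\end{lemma}
\begin{proof}
Let $\Theta$ be as in the previous proof. The forms $d\bar z^1,d\bar z^2$ are combinations of $\theta^1,\theta^2,\bar\theta^1,\bar\theta^2$, so $\Theta=c\,\bar\theta^1\wedge\bar\theta^2$ for a function $c$ with $c(0)=1$. We have
\begin{equation}\label{eq-model2}
\mubar\theta^1=3\epsilon(\bar z^1)^2\Theta,\qquad
\mubar\theta^2=-3\epsilon(\bar z^2)^2\Theta,\qquad
\mubar\theta^3=\epsilon z^3\Theta,
\end{equation}
and $\mubar\theta^k=0$ for $k>3$. Fix $K$ as in the statement, and write
\[
\beta=\del\alpha=\sum_{k,L}\beta_{kL}\,\theta^k\wedge\bar\theta^L.
\]
Since $\mubar\alpha=0$ by bidegree, the first identity in \eqref{eq-d2} gives $\mubar\beta=0$. By \eqref{eq-model2}, the coefficient of $\bar\theta^1\wedge\bar\theta^2\wedge\bar\theta^K$ in this equation yields
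\[
(\bar z^1)^2\beta_{1K}=(\bar z^2)^2\beta_{2K}\qquad\text{on }\{z^3=0\}.
\]
Hence, on $\{z^3=0\}$, the Taylor series of $\beta_{1K}$ at $0$ is divisible by $(\bar z^2)^2$, and that of $\beta_{2K}$ by $(\bar z^1)^2$. At the origin $\theta^k=dz^k$ and $d\theta^k=0$. So the coefficient of $\theta^1\wedge\theta^2\wedge\bar\theta^K$ in $\del\beta(0)$ is
\begin{equation}\label{eq-curl}
\frac{\del\beta_{2K}}{\del z^1}(0)-\frac{\del\beta_{1K}}{\del z^2}(0)=0.
\end{equation}

On the other hand, the second identity in \eqref{eq-d2} gives $\del\beta=-\delbar\mu\alpha$. Conjugating \eqref{eq-model2}, we find
\[
\mu\alpha=\epsilon\bar z^3\,\theta^1\wedge\theta^2\wedge\bar\iota_3\alpha+O(|z|^2).
\]
Therefore $\del\beta=-\epsilon\,\theta^1\wedge\theta^2\wedge\bar\theta^3\wedge\bar\iota_3\alpha$ at the origin. As $3\in K$, the coefficient \eqref{eq-curl} equals $-\epsilon\,\alpha_K(0)$.
\end{proof}

\begin{theorem}\label{thm-example}
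Let $(M,J_0)$ be a compact almost complex manifold of real dimension $2n\ge6$, and let $U\subset M$ be a non-empty open set. There exists a non-integrable almost complex structure $J$, homotopic to $J_0$ and equal to $J_0$ outside $U$, such that for every metric on $(M,J)$
\[
h^{0,0}_{\delbar}=h^{n,n}_{\delbar}=1,\qquad h^{p,q}_{\delbar}=0\ \text{ for }(p,q)\ne(0,0),(n,n),\qquad h^{1,1}_{BC}=0.
\]
The structure $J$ can be chosen arbitrarily $\mathcal{C}^0$-close to $J_0$, and arbitrarily $\cinf$-close to $J_0$ if $J_0$ is integrable on $U$.
\end{theorem}
\begin{proof}
We proceed in three steps.

(I) We first define $J$. In suitable coordinates centred at a point of $U$, we have $J_0=J_\psi$ with $\psi(0)=0$. Multiply $\psi$ by a function with values in $[0,1]$ which vanishes near $0$ and equals $1$ outside a small ball. After this $\mathcal{C}^0$-small homotopy, $J_0$ is the standard complex structure on a ball around $0$. If $J_0$ is integrable on $U$, we use holomorphic coordinates and no change is needed.

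Let $\mathcal{T}$ be the finite set of polynomial matrices $\phi$ obtained from Lemmas \ref{lem-model1} and \ref{lem-model2}, with $\epsilon=1$, by permuting the coordinates. For $m\ge m_0$, with $m_0$ large, choose points $x_m\in\C^n$ with $|x_m|=2^{-m}$, and elements $\phi_m\in\mathcal{T}$. We require that, for each $\phi\in\mathcal{T}$, the directions $x_m/|x_m|$ of the points of
\[
Z_\phi=\{x_m\,:\,\phi_m=\phi\}
\]
are dense in the unit sphere. Then
\begin{equation}\label{eq-flat}
\text{a smooth function which vanishes on }Z_\phi\text{ is flat at }0.
\end{equation}
Indeed, its first non-zero homogeneous Taylor polynomial, if there were one, would vanish in every direction.

The balls $B_m$ with centre $x_m$ and radius $2^{-m-2}$ are pairwise disjoint. Choose $\chi_m\in\cinf_c(B_m)$ equal to $1$ near $x_m$, and set
\[
\Phi(z)=\sum_{m\ge m_0}\epsilon_m\,\chi_m(z)\,\phi_m(z-x_m).
\]
If the numbers $\epsilon_m>0$ are small and decrease fast enough, then $\Phi$ is smooth and as small as we wish in $\cinf$. Let $J=J_\Phi$ on the ball and $J=J_0$ elsewhere. The structures $J_{t\Phi}$, $0\le t\le1$, give a homotopy from $J_0$ to $J$. Near each $x_m$, the structure $J$ is a translate of one of the two models, up to a permutation of the coordinates. In particular $J$ is not integrable.

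(II) We claim that every $\delbar$-closed $\alpha\in A^{p,q}$, with $q\le n-2$ and $(p,q)\ne(0,0)$, is flat at $0$. Consider a coefficient $\alpha_{IK}$ in the smooth coframe of $J_\Phi$. As $q\le n-2$, at least two indices lie outside $K$. If $p\ge1$, Lemma \ref{lem-model1} provides $\phi\in\mathcal{T}$ such that $\alpha_{IK}$ vanishes on $Z_\phi$. If $p=0$, then $K$ is not empty, and Lemma \ref{lem-model2} provides such a $\phi$. The claim follows from \eqref{eq-flat}.

(III) Now let $g$ be any metric on $(M,J)$. By (II) and Theorem \ref{thm-ucp}, we have $h^{p,q}_{\delbar}=0$ for $q\le n-2$ and $(p,q)\ne(0,0)$. By \eqref{eq-serre}, the same holds for $q\ge2$ and $(p,q)\ne(n,n)$. Since $n\ge3$, these two ranges contain all bidegrees other than $(0,0)$ and $(n,n)$.

If $f$ is a function with $\delbar f=0$, then $\delbar\del f=-\del\delbar f=0$. So $\del f\in\Ha^{1,0}_{\delbar}=0$ and $f$ is constant. This gives $h^{0,0}_{\delbar}=1$, and $h^{n,n}_{\delbar}=1$ by \eqref{eq-serre}. Finally, $h^{1,1}_{BC}=0$ by (II) and Proposition \ref{prop-ucp-bc}.
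\end{proof}

\begin{remark}
Let $(M,\omega)$ be a compact symplectic manifold of dimension at least six. By Corollary \ref{cor-qk}, the question of Kodaira and Spencer has a negative answer for every non-integrable $J$ compatible with $\omega$. Since taming is a $\mathcal{C}^0$-open condition, Theorem \ref{thm-example} shows that it has a positive answer for a $\mathcal{C}^0$-dense set of structures tamed by $\omega$.
\end{remark}

\end{document}
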